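\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Minimizing Passenger Waiting Time for a Fleet of Vehicles with Random Trip Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $m$ vehicles that load passengers at one terminal and return to it after independent random trip times. A dispatcher may hold returning vehicles and wants to minimize the average passenger wait. Osuna and Newell posed this problem in 1972 and analyzed it for one and two vehicles. In this paper, we treat fleets of arbitrary size. Let $\eps^*$ be the smallest relative excess of the wait over that of a perfectly regular service, and let $\nu$ be the coefficient of variation of the trip time. We consider two cases. In the first case, the trip time is a constant plus scaled bounded noise. We prove that, uniformly in $m$ and $\nu$, the order of $\eps^*$ is the smallest of $(m\nu^2)^{2/3}$, $\nu$, $\sqrt{(\nu/m)\log(e+1/(m\nu^3))}$, and $m^{-2/3}$. In the second case, the trip time has any fixed density of bounded variation with a finite third moment. We prove that $m^{2/3}\eps^*$ converges to $2.33811\ldots$, the absolute value of the first zero of the Airy function. This limit does not depend on the distribution, and it is approached by policies that only count the vehicles at the terminal. All lower bounds hold for arbitrary history-dependent policies.
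\end{abstract}

\section{Introduction}
On a frequent transit line, passengers do not consult a timetable, and their average wait is determined by the first two moments of the headways. Random trip times make the headways uneven. The usual remedy is to hold vehicles at a terminal. However, a vehicle that is held carries nobody, so regularity is bought at the expense of frequency. It is natural to ask how small the wait can be when this tradeoff is handled in the best possible way.

The basic model for this question is introduced by Osuna and Newell in~\cite{ON}. They formulate the problem for $m$ vehicles as a dynamic program. Then, they solve it for $m=1$ and analyze it for $m=2$ when the coefficient of variation is small. The difficulty with more vehicles is that the state contains the elapsed time of every trip in progress. The single-vehicle solution is extended to several stops in~\cite{BK}, and two vehicles with load-dependent trip times are treated approximately in~\cite{Newell}. A single-vehicle problem of the same form later appeared in communications, as the question of when to send a status update over a channel with random delay~\cite{Yates,Sun}.

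Much work has been done on larger fleets. Simple holding rules are studied in~\cite{Barnett}, and holding decisions are optimized over a limited horizon in~\cite{EWB,Hickman}. The authors of~\cite{ZDB} optimize the slack of a fixed timetable. They obtain an exact solution for one bus with exponential trip times and approximations for several buses. Feedback rules are proposed and analyzed in~\cite{Daganzo,XAD,BE}, and a dispatching rule based on predicted arrival times is derived in~\cite{BWL}. To our knowledge, however, the minimum long-run wait in the model of~\cite{ON} has not been determined for general $m$, and neither has the order of its excess over a regular service.

Our large-fleet result is also related to dynamic pricing. A cube-root loss is obtained in~\cite{KR} for a large queueing system, through a drift control problem for Brownian motion. Reusable resources with general usage times are studied in~\cite{BMZ}, within the class of policies that depend only on the available stock. That analysis uses the stationary distribution of a loss system with Poisson demand. Such a formula is not available here, because dispatches are nearly periodic and the dispatcher may use the entire history.

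The contributions of this paper are the following. 1) For bounded noise, we determine the order of the minimum excess wait simultaneously in the fleet size and the noise level. There are four regimes. 2) For a fixed trip time distribution with mean $\mu$, we prove that the minimum wait is
\[
\frac{\mu}{2m}\Big(1+(2.33811\ldots+o(1))\,m^{-2/3}\Big).
\]
3) We construct policies that attain these bounds. 4) We show that, in a large fleet, the elapsed trip times have no value to this order. We do not obtain an exactly optimal policy for a given finite $m$.

The rest of the paper proceeds as follows. Section~\ref{sec-system} presents the model and the problem. Section~\ref{sec-cost} characterizes the cost and the return process. We analyze the proposed policies in Section~\ref{sec-policy} and prove the matching lower bounds in Section~\ref{sec-optimal}. The appendices contain the full proofs.

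\section{System Overview}\label{sec-system}
\subsection{System Model}
There are $m\geq2$ vehicles, all at the terminal at time $0$. The $n$th dispatch takes place at time $d_n$, and the dispatched vehicle returns at time $d_n+T_n$. The trip times $T_n$ are independent copies of a positive random variable $T$ with density $f$. Vehicles may overtake each other. We write $\bar F(t)=\Prob(T>t)\one\{t\geq0\}$, and we choose the unit of time so that
\[
\E T=m.
\]
Let $D_t$ and $R_t$ be the numbers of dispatches and returns in $[0,t]$. The \emph{stock} at the terminal is $K_t=m-D_t+R_t$, and it must remain nonnegative.

The dispatcher observes the dispatch and return times of each vehicle and may randomize. We denote its information at time $t$ by $\F_t$. A \emph{policy} is any dispatching rule adapted to this information. We will use two consequences repeatedly.
\begin{itemize}
\item Given $\F_t$, the trips in progress are independent, and each has the law of $T$ conditioned to exceed its elapsed time.
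\item The time $d_n$ is a function of $T_1,\ldots,T_{n-1}$ and the randomization. Hence, a sum of terms $\phi(d_n,T_n)-\int\phi(d_n,x)f(x)\,dx$ is a martingale in $n$.
\end{itemize}

\subsection{Passenger Waiting Time}
We put $d_0=0$ and define the headways $H_n=d_n-d_{n-1}$. Passengers arrive at a constant rate and board the next departure. At unit rate, a headway $H$ produces a total wait of $H^2/2$. This is also the integral over that headway of $A_t=t-d_{D_t}$, the time since the last dispatch. Hence, we define the average wait and the \emph{excess} of a policy by
\[
W=\limsup_{t\to\infty}\frac1t\,\E\int_0^tA_x\,dx,\qquad \eps=2W-1.
\]
With deterministic trips, unit headways give $\eps=0$. In a unit of time in which the mean trip time is $\mu$, the average wait is $\frac{\mu}{2m}(1+\eps)$.

\subsection{Problem Formulation}
The problem is to determine $\eps^*$, the infimum of $\eps$ over all policies. We work under either of the following assumptions.
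\begin{itemize}
\item \textbf{Assumption 1}: $T=m+\sigma\xi$. Here, $\xi$ is a fixed random variable with mean $0$, variance $1$, $|\xi|\leq\beta$, and a density of bounded variation on $\mathbb{R}$. The coefficient of variation $\nu=\sigma/m$ is any number in $(0,1/(8\beta)]$.
\item \textbf{Assumption 2}: $T=mT_0$. Here, $T_0>0$ is a fixed random variable with mean $1$, a finite third moment, and a density of bounded variation on $\mathbb{R}$.
\end{itemize}
For example, Assumption 2 covers the uniform, exponential, Erlang, and lognormal distributions.

The letters $c$ and $C$ denote positive constants that depend only on the law of $\xi$ or $T_0$, and on an accuracy parameter $\delta$ when one has been fixed. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide such constants. For a process $X$, we write
\[
\av{X}=\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau\E X_t\,dt.
\]

\section{Cost Characterization}\label{sec-cost}
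\subsection{Decomposition of the Excess}
We first separate the cost of irregular headways from the cost of idle vehicles. To this end, we define $B_t=\sum_{n\leq D_t}(H_n-1)^2+(A_t-1)^2$.
\begin{lemma}\label{lem-cost}
Every policy satisfies $\E D_t=t-\frac1m\E\int_0^tK_x\,dx+o(t)$ and
\begin{equation}\label{eq-cost}
\eps=\limsup_{t\to\infty}\frac1t\,\E\Big[B_t+\frac1m\int_0^tK_x\,dx\Big].
\end{equation}
\end{lemma}
\begin{proof}
We expand the squares and apply Wald's identity. Appendix~\ref{app-cost} gives the details.
\end{proof}
Next, we look at a window $(t,t+L]$ of fixed length $L$. We define
\[
N_t=D_{t+L}-D_t,\qquad y_t=L-N_t,\qquad w_t=R_{t+L}-R_t-L,\qquad G_t=\frac{((|y_t|-1)^+)^2}{N_t+1}.
\]
Then, $K_{t+L}=K_t+w_t+y_t$. If trip $n$ is in progress at time $t$, its conditional probability of ending in the window is $\pi_n=1-\bar F(t+L-d_n)/\bar F(t-d_n)$. Let $\Lambda_t$ and $\Pi_t$ be the sums of $\pi_n$ and $\pi_n^2$, respectively, over the trips in progress.
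\begin{lemma}\label{lem-window}
Every policy has the following properties.
\begin{enumerate}
\item $\av{G/L+K/m}\leq\eps$, $\av{N}\leq L$, and $\av{|y|}\leq1+(L+1)\sqrt\eps$.
\item Let $x=L\|f\|_\infty\leq1$. For disjoint windows whose left ends $t$ are at most $\tau$, we have $\sum_t\E\Pi_t\leq x\log(e/x)\,\E D_\tau$. Consequently, $\av{\Pi}\leq Lx\log(e/x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from the Cauchy--Schwarz inequality. The second uses the fact that $\bar F(T)$ is uniformly distributed. See Appendix~\ref{app-cost}.
\end{proof}

\subsection{Return Process}
We define
\[
Q_t=\sum_n\bar F(t-d_n),\qquad \lambda_t=\sum_nf(t-d_n),\qquad Z_t=\int_0^t\lambda_x\,dx-R_t.
\]
Then, $K_t=m-Q_t-Z_t$ for $t\geq0$. Moreover, $Z_t$ is a martingale sum in $n$, and $\E Z_t^2\leq\E Q_t\leq m$.

The rate $\lambda$ depends on all past decisions, so the dispatcher might hope to arrange for vehicles to return exactly when they are needed. The next lemma shows that $\lambda$ cannot be moved far from $1$ without keeping many vehicles idle.
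\begin{lemma}\label{lem-rate}
Under Assumption 2, there is a signed measure $g$ on $[0,\infty)$, of total mass $1$ and total variation at most $C$, such that $f=\frac1m\,g*\bar F$ almost everywhere. Consequently, every policy satisfies $\lambda=\frac1m\,g*Q$ and
\[
\av{|\lambda-1|}\leq C(\eps+m^{-1/2}).
\]
\end{lemma}
\begin{proof}
We invert convolution with $\bar F$ by the Paley--Wiener theorem. See Appendix~\ref{app-return}.
\end{proof}
Under Assumption 2, we always take
\[
s=m^{1/3},\qquad L=\lceil\sqrt m\,\rceil.
\]
The typical stock will be of order $s$, and the cost of a window will be of order $L/s^2\asymp m^{-1/6}$.
\begin{lemma}\label{lem-taylor}
Under Assumption 2, there are $\F_t$-measurable variables $\eta_t\geq0$ with the following properties.
\begin{enumerate}
\item $\E[|w_t|\mid\F_t]\leq C(\sqrt L+\eta_t)$.
\item If $V:\mathbb{R}\to\mathbb{R}$ satisfies $|V^{(i)}|\leq bs^{-i}$ for $i=1,2,3$, then
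\[
\big|\E[V(K_t+w_t)\mid\F_t]-V(K_t)-\tfrac L2V''(K_t)\big|\leq Cb\,(\eta_t/s+m^{-1/4}).
\]
\item For every event $E\in\F_t$,
\[
\E[\eta_t\one_E]\leq\E\Big[\one_E\Big|\int_t^{t+L}(\lambda_x-1)\,dx\Big|\Big]+C\big(1+\E\Pi_t+m^{-1/2}\E N_t\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\F_t$, the returns of the trips in progress are independent Bernoulli variables, and we apply Taylor's formula to their sum. See Appendix~\ref{app-return}.
\end{proof}

\section{Policy Performance Analysis}\label{sec-policy}
\subsection{Arbitrary Fleet Size}
Under Assumption 1, we define
\begin{equation}\label{eq-Phi}
\Phi(m,\sigma)=\min\bigg\{\Big(\frac{\sigma^2}{m}\Big)^{2/3},\ \frac\sigma m,\ \frac{\sqrt{\sigma\log(e+m^2/\sigma^3)}}{m},\ m^{-2/3}\bigg\}.
\end{equation}
Up to constant factors, the four terms are the smallest in the ranges $\sigma\leq1/m$, $1/m\leq\sigma\leq\log m$, $\log m\leq\sigma\leq m^{2/3}$, and $\sigma\geq m^{2/3}$, respectively.
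\begin{theorem}\label{thm-upper1}
Under Assumption 1, there is a policy with $\eps\leq C\,\Phi(m,\sigma)$.
\end{theorem}
\begin{proof}
In the first range, each vehicle is held so that its lateness rises to a soft maximum of the latenesses of its neighbors. In the second range, a fixed timetable suffices. In the last two ranges, dispatches follow a clock that is corrected by moving averages of the return noise. The policies are defined and analyzed in Appendix~\ref{app-upper1}.
\end{proof}

\subsection{Large Fleet}
Let $-\alpha=-2.33811\ldots$ be the first zero of the Airy function, and let $u_0(x)=\mathrm{Ai}'(x-\alpha)/\mathrm{Ai}(x-\alpha)$ for $x>0$. The Airy equation gives
\begin{equation}\label{eq-riccati}
u_0^2+u_0'=x-\alpha.
\end{equation}
By the standard expansions~\cite[Ch.~9]{NIST}, $u_0(x)=1/x+O(x)$ as $x\to0$, while $u_0(x)\sim-\sqrt x$ and $u_0'(x)\to0$ as $x\to\infty$.
\begin{definition}[Stock policy]\label{def-stock}
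Fix $\delta\in(0,1)$ and let $u(x)=u_0(x)+\delta/x^2$. In each of the consecutive windows $(t,t+L]$, the stock policy makes
\[
N_t=L-\lfloor L\,u(K_t/s)/s\rfloor
\]
dispatches, at the times $t+iL/N_t$ with $1\leq i\leq N_t$. It is started and occasionally restarted as specified in Appendix~\ref{app-upper2}.
\end{definition}
\begin{theorem}\label{thm-upper2}
Under Assumption 2, the stock policy satisfies $\limsup_{m\to\infty}m^{2/3}\eps\leq\alpha+C_0\delta^{2/3}$, where $C_0$ is an absolute constant.
\end{theorem}
\begin{proof}
We show that the stock stays in a suitable range with high probability. Then, we evaluate the policy with an approximate relative value function whose derivative is $-2u(\cdot/s)/s$. See Appendix~\ref{app-upper2}.
\end{proof}

\section{Optimal Performance}\label{sec-optimal}
\subsection{Lower Bounds}
We now show that no policy is substantially better than those of Section~\ref{sec-policy}.
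\begin{theorem}\label{thm-lower1}
Under Assumption 1, every policy satisfies $\eps\geq c\,\Phi(m,\sigma)$.
\end{theorem}
\begin{proof}
When $\sigma$ is bounded, we follow two vehicles over several trips. The noise that accumulates between them must either be removed by holding or show up in the headways. When $\sigma$ is large, we bound from below the probability that the returns in a window fall short by more than the stock. See Appendix~\ref{app-lower1}.
\end{proof}
\begin{theorem}\label{thm-lower2}
Under Assumption 2, $\liminf_{m\to\infty}m^{2/3}\eps^*\geq\alpha$.
\end{theorem}
\begin{proof}
A function of the stock alone satisfies the Bellman inequality up to an error term. By Lemma~\ref{lem-rate}, this term is negligible under every policy with a competitive cost. See Appendix~\ref{app-lower2}.
\end{proof}

\subsection{Minimum Waiting Time}
\begin{theorem}\label{thm-main}
Under Assumption 1, uniformly in $m\geq2$ and $0<\nu\leq1/(8\beta)$,
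\[
\eps^*\asymp\min\bigg\{(m\nu^2)^{2/3},\ \nu,\ \sqrt{\frac\nu m\log\Big(e+\frac1{m\nu^3}\Big)},\ m^{-2/3}\bigg\}.
\]
Under Assumption 2, $\lim_{m\to\infty}m^{2/3}\eps^*=\alpha=2.33811\ldots$.
\end{theorem}
\begin{proof}
The first claim follows from Theorems~\ref{thm-upper1} and~\ref{thm-lower1} with $\sigma=m\nu$. The second follows from Theorems~\ref{thm-upper2} and~\ref{thm-lower2} by letting $\delta\to0$.
\end{proof}
\begin{remark}
The exponent $4/3$ of the coefficient of variation appears in the two-vehicle analysis of~\cite{ON}. Theorem~\ref{thm-main} shows that it governs the excess for every fleet size, but only while $\nu\lesssim m^{-2}$. At the other extreme, once $\nu\gtrsim m^{-1/3}$, the order of the excess no longer depends on the variability of the trips.
\end{remark}
\begin{remark}
The stock policy uses nothing about the trip time except its mean. Its start-up and restart rules are chosen to shorten the proof and are not tuned for small fleets.
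\end{remark}

\section{Conclusion}
In this paper, we study the holding problem of Osuna and Newell for an arbitrary number of vehicles. We first write the excess wait as the sum of a headway cost and a stock cost. Then, for bounded noise, we determine the order of the minimum excess in both the fleet size and the coefficient of variation. Finally, for a fixed trip time distribution, we find the exact leading term as the fleet grows and show that counting the vehicles at the terminal is enough to approach it. The sharp constants in the first three regimes, and the form of the intermediate regimes for unbounded noise, are not determined here.

\appendices
\section{Standard Tools}\label{app-tools}
Symbols introduced inside a proof are local to that proof. We use the following two facts.

\emph{Freedman's inequality}~\cite{Freedman}: If a martingale sum $M$ has increments bounded by $b$ and conditional variances that add up to at most $v$, then $\Prob(|M|\geq x)\leq2\exp(-x^2/(2v+2bx))$.

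\emph{Restarting}: Two of our policies repeat independent and identically distributed epochs. Each epoch begins with all vehicles at the terminal and contains a dispatch. By the renewal reward theorem, a long-run average cost is then at most the expected cost of an epoch divided by its expected length. If a headway $H=h+h'$ straddles two epochs, we charge $2h^2+1$ to one and $2h'^2+1$ to the other. This covers both $H^2$ and $(H-1)^2$.

\section{Proofs of Lemmas~\ref{lem-cost} and~\ref{lem-window}}\label{app-cost}
\subsection{Lemma~\ref{lem-cost}}
The event $\{n\leq D_t\}$ is independent of $T_n$, so Wald's identity applies to sums over $n\leq D_t$. For any $M>0$, we have $\sum_{n\leq D_t}\min(T_n,M)\leq m(t+M)$. Hence, $\E D_t=O(t)$. At most $m$ trips are in progress at time $t$, so
\[
0\leq\sum_{n\leq D_t}T_n-\int_0^t(m-K_x)\,dx\leq mM+\sum_{n\leq D_t}(T_n-M)^+.
\]
We take expectations, divide by $t$, and let $t\to\infty$ and then $M\to\infty$. This proves the formula for $\E D_t$. Since $\sum_{n\leq D_t}H_n+A_t=t$,
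\[
2\int_0^tA_x\,dx=\sum_{n\leq D_t}H_n^2+A_t^2=B_t+2t-D_t-1,
\]
and \eqref{eq-cost} follows.

\subsection{Lemma~\ref{lem-window}}
The dispatches cut the window into $N_t+1$ pieces. To a piece of length $h$, we assign the number $(h-1)^+$ if it is the first or the last piece, and $h-1$ otherwise. The sum of these numbers lies in $[y_t-1,y_t+1]$. Hence, the sum of their squares is at least $G_t$.

Now consider disjoint windows inside $[0,\tau+L]$. Each inner piece is a whole headway. The end pieces $h_i$ that lie in one headway $H$ satisfy $\sum_i((h_i-1)^+)^2\leq(H-1)^2$, and the same holds for the unfinished headway. Thus, the sum of $G_t$ over these windows is at most $B_{\tau+L}$. Integrating over the offset of a grid of windows gives $\int_0^\tau G_t\,dt\leq LB_{\tau+L}$. Similarly, $\int_0^\tau N_t\,dt\leq LD_{\tau+L}$. The first two bounds now follow from Lemma~\ref{lem-cost}. The third follows from $|y_t|\leq1+\sqrt{G_t(N_t+1)}$ and the Cauchy--Schwarz inequality.

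For the second part, let $p_n=\bar F(t-d_n)-\bar F(t+L-d_n)\leq x$ for $n\leq D_t$. Then, $\pi_n=p_n/\bar F(t-d_n)$, with $0/0=0$, and $\E\Pi_t=\E\sum_{n\leq D_t}p_n\pi_n$. Let $T$ be an independent trip time. The event that $d_n+T$ lies in the window has probability $p_n$, and on it $\pi_n\leq\min\{1,x/\bar F(T)\}$. Hence, for each $n$, the sum of $p_n\pi_n$ over disjoint windows is at most $\E\min\{1,x/\bar F(T)\}=x\log(e/x)$. Integrating over the offset gives the bound on $\av\Pi$.

\section{Proofs of Lemmas~\ref{lem-rate} and~\ref{lem-taylor}}\label{app-return}
\subsection{Lemma~\ref{lem-rate}}
We write $\hat k$ for the Laplace transform. The half-line Paley--Wiener theorem~\cite[Ch.~2]{GLS} states the following. If $k\in L^1(0,\infty)$ and $1+\hat k(z)\neq0$ whenever $\operatorname{Re}z\geq0$, then $(1+\hat k)(1+\hat r)=1$ for some $r\in L^1(0,\infty)$.

Let $f_0$ and $\bar F_0$ be the density and the tail of $T_0$, both equal to zero on the negative axis. The transform of $\bar F_0$ is $\psi(z)=(1-\hat f_0(z))/z$. It has no zero in the closed right half-plane, because $\psi(0)=1$ and $|\hat f_0(z)|<1$ there for $z\neq0$. For $k=\bar F_0-f_0$, we have $1+\hat k=(1+z)\psi$, so the theorem applies.

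The distributional derivative $df_0$ is a finite measure on $[0,\infty)$ with transform $z\hat f_0$. Hence, the finite measure $g_0=(f_0+df_0)+r*(f_0+df_0)$ has transform $\hat f_0/\psi$. Thus, $f_0=g_0*\bar F_0$, and $g_0$ has mass $1$. We let $g$ be the image of $g_0$ under $x\mapsto mx$. Then, $f=\frac1m\,g*\bar F$.

Summing over the dispatches gives $\lambda_t-1=\frac1m\int(Q_{t-x}-m)\,g(dx)$. The part with $x>t$ is at most $|g|((t,\infty))$, which tends to zero. Therefore,
\[
\av{|\lambda-1|}\leq\frac Cm\big(\av K+\av{|Z|}\big)\leq C(\eps+m^{-1/2}).
\]

\subsection{Lemma~\ref{lem-taylor}}
We write the number of returns in the window as $X+X'$, where $X$ counts the trips in progress at time $t$. We define
\[
\eta_t=|\Lambda_t-L|+\Pi_t+\E[X'\mid\F_t].
\]
Given $\F_t$, the variable $X$ is a sum of independent Bernoulli variables, with mean $\Lambda_t$ and variance $\Lambda_t-\Pi_t$. Moreover, the conditional mean of $|w_t-(X-\Lambda_t)|$ is at most $\eta_t$. This proves the first property.

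For the second property, replacing $w_t$ by $X-\Lambda_t$ costs at most $b\eta_t/s$. The variance differs from $L$ by at most $\eta_t$. Since $\Lambda_t\leq m$, the third absolute central moment is at most $C(1+\Lambda_t)^{3/2}\leq C(L^{3/2}+\sqrt m\,\eta_t)$. Taylor's formula gives the claim, because $L^{3/2}/s^3\asymp m^{-1/4}$ and $\sqrt m/s^3\leq1/s$.

For the third property, let $P_t=\sum_{n\leq D_t}p_n$, with $p_n$ as in Appendix~\ref{app-cost}. The difference $\Lambda_t-P_t$ is a martingale sum with second moment at most $\E\sum_np_n\pi_n=\E\Pi_t$. A trip that starts in the window ends in it with probability at most $CL/m$. Hence, $\E X'\leq Cm^{-1/2}\E N_t$ and $0\leq\int_t^{t+L}\lambda_x\,dx-P_t\leq Cm^{-1/2}N_t$. Adding these bounds completes the proof.

\section{Proof of Theorem~\ref{thm-upper1}}\label{app-upper1}
If the vehicles leave in cyclic order with constant headway $1+\beta\sigma/m$, each is back before its next departure. This timetable has $\eps=\beta\sigma/m$. It proves the theorem when $c/m\leq\sigma\leq\log m$, and also when $m$ is bounded and $\sigma\geq c/m$. Two cases remain.

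\subsection{The Case $\sigma\leq c/m$}
Let $\kappa=(m\sigma)^{2/3}$, which we may assume to be below a small constant, and let $r=\kappa/m$. Then, $\sigma=r\sqrt\kappa$ and $r^2=(\sigma^2/m)^{2/3}$.

Vehicle $i\in\{0,\ldots,m-1\}$ leaves in round $k\geq0$ at time $km+i+x_i(k)$, where $x_i(0)=0$. Subscripts are read modulo $m$. After this trip, the vehicle is held for the time
\[
h_i(k)=r\log\sum_{j\in\mathbb{Z}}\kappa^{|j|}e^{(x_{i+j}(k)-x_i(k))/r}\geq0.
\]
Thus, $x_i(k+1)=x_i(k)+h_i(k)+\sigma\xi_{i,k}$, where the $\xi_{i,k}$ are independent copies of $\xi$.

Let $g_i=x_{i+1}-x_i$. Adjacent weights $\kappa^{|j|}$ differ by a factor of $\kappa$, so the values $x_i+h_i$ of adjacent vehicles differ by at most $r\log(1/\kappa)$. Therefore, for small $\kappa$,
\begin{equation}\label{eq-gap}
|g_i|\leq r\log(1/\kappa)+2\beta\sigma\leq\tfrac14,\qquad h_i\leq m\max_j|g_j|+r\leq1.
\end{equation}
It follows that all departures of round $k$ precede all returns from that round. Hence, the rule uses only available information.

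We bound the holding time by the annealed estimate familiar from directed polymers~\cite{Comets}. The recursion is linear in $e^{x_i/r}$, which gives
\[
\E e^{x_i(k)/r}=\Big(\frac{1+\kappa}{1-\kappa}\,\E e^{\sqrt\kappa\,\xi}\Big)^k\leq e^{C\kappa k}.
\]
By Jensen's inequality, $\sum_{l<k}\E h_i(l)=\E x_i(k)\leq C\kappa rk=Cmr^2k$. By \eqref{eq-gap}, $\kappa e^{|g_i|/r}\leq2$. Hence,
\[
h_i+h_{i+1}\geq r\log\big(1+\kappa e^{|g_i|/r}\big)\geq\frac{r\kappa}2e^{|g_i|/r}\geq\frac{\kappa g_i^2}{4r},
\]
and $\sum_{l<k}\E g_i(l)^2\leq Cr^2k$.

The headways inside a round are $1+g_i$. The headway between two rounds is $1+g_{m-1}+h_0+\sigma\xi_{0,k}$, and $h_0^2\leq h_0$. Thus, the first $k$ rounds contribute at most $Cmr^2k$ to the expectation in \eqref{eq-cost}, apart from a fixed initial cost. At most $1+8t/(7m)$ rounds begin by time $t$. Consequently, $\eps\leq Cr^2$.

\subsection{The Case $\sigma\geq\log m$ with $m$ Large}
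\paragraph{The clock} We use unit slots. For a sequence $X$, we write $\Delta X_k=X_{k+1}-X_k$. Let $k_n=\lceil d_n\rceil$ and $\tau_n=\lceil T_n\rceil$, and let $p$ be the mass function of $\tau_n$. It is supported in $[7m/8,9m/8+1]$, and $\|p\|_\infty+\|\Delta p\|_1\leq C/\sigma$. In this subsection, $Z$ denotes the slotted noise
\[
Z_k=-\sum_n\Big(\one\{k_n+\tau_n\leq k\}-\sum_{j\leq k-k_n}p(j)\Big).
\]
We will choose a number $S\in[4,m/4]$ and a sequence $Y$, where $Y_k$ is determined by $(Z_i)_{i<k}$ and vanishes for $k\leq0$. The clock is $\theta_k=(1-S/m)k-Y_k$, interpolated linearly. The $n$th dispatch takes place when $\theta$ reaches $n$. Dispatching halts at the first integer $k=\zeta$ at which
\begin{equation}\label{eq-halt}
k=m^4,\qquad\text{or}\qquad|\Delta Y_k|>\tfrac14,\qquad\text{or}\qquad Z_k-(Y-p*Y)_k>S-4.
\end{equation}
Then, we wait for a time $2m$ and begin a new epoch. In the analysis of one epoch, $Z$ and $Y$ remain defined after $\zeta$, with no further dispatches.

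For $k<\zeta$, the speed $v_k=\Delta\theta_k$ lies in $[1/2,5/4]$, so each slot contains at most two dispatches. The number of trips in progress at time $k<\zeta$ is at most
\[
Z_k+\sum_jp(j)(D_k-D_{k-j})\leq Z_k+(1-S/m)(m+1)+1-(Y-p*Y)_k\leq m-2.
\]
Hence, all dispatches are feasible.

By the Cauchy--Schwarz inequality, $H_n^2$ is at most the integral of $1/\theta'$ over that headway. Also, $1/v\leq2-v+2(v-1)^2$ for $v\geq1/2$. Thus, the squared headways charged to an epoch add up to at most
\begin{equation}\label{eq-epoch}
\zeta+\frac{S\zeta}m+Y_\zeta+4\sum_{k<m^4}\Big(\frac{S^2}{m^2}+(\Delta Y_k)^2\Big)+Cm^2.
\end{equation}

\paragraph{The noise} Let $\ell$ be the largest power of two not exceeding $\min\{\sigma,m^{2/3}\}$. A trip that can contribute to some $Z_i$ with $k-\ell\leq i\leq k$ starts before time $k-m/2$ and cannot return by that time. Given $\F_{k-m/2}$, these variables $Z_i$ and their differences are therefore sums of independent centered terms bounded by $1$. There are at most two dispatches per slot, so the variance of $Z_i-Z_{i'}$ is at most $2|i-i'|$ and that of $Z_i$ is at most $C\sigma$. Hence, for $|t|\leq1$,
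\begin{equation}\label{eq-mgf}
\E[e^{t(Z_i-Z_{i'})}\mid\F_{k-m/2}]\leq e^{2t^2|i-i'|},\qquad\E[e^{tZ_i}\mid\F_{k-m/2}]\leq e^{Ct^2\sigma}.
\end{equation}
If $\sigma\leq\sqrt m$, we take $Y=0$ and $S=C\sqrt{\sigma\log m}$ with $C$ large. Then, $\Prob(\zeta<m^4)\leq m^{-10}$, and \eqref{eq-epoch} gives $\eps\lesssim S/m\asymp\Phi$. From now on, $\sigma>\sqrt m$.

\paragraph{The correction} We use a dyadic chaining decomposition of the noise. Let $z=z_0\sqrt{\log(e+m^2/\ell^3)}$, where $z_0$ is a large constant. The constants in \eqref{eq-tail}--\eqref{eq-DY1} do not depend on $z_0$. We choose $J$ with $\log^2m\leq2^J<2\log^2m$ and define, for $0\leq j\leq J$,
\[
\ell_j=\ell2^{-j},\qquad M^j_k=\frac1{\ell_j}\sum_{i=1}^{\ell_j}Z_{k-i},\qquad b_j=z\sqrt\ell\,2^{-j/4}.
\]
Note that $\ell_J\geq m^{0.4}$. Let $X^j=M^j-M^{j-1}$ for $j\geq1$. We put $(X^0,U)=(M^0,0)$ if $\sigma\leq m^{2/3}$, and $(X^0,U)=(0,M^0)$ otherwise. Thus, $U+\sum_jX^j=M^J$. We take $S=10z\sqrt\ell$ and $Y=Y^1+Y^2$, where
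\[
Y^1=p*Y^1+U,\qquad Y^2=(p*Y^2-z\sqrt\ell)^++I,\qquad I=\sum_{j=0}^J(X^j-b_j)^+.
\]
Since $\sum_jb_j\leq7z\sqrt\ell$, these definitions imply
\begin{equation}\label{eq-cover}
Z-(Y-p*Y)\leq Z-M^J+8z\sqrt\ell.
\end{equation}

\paragraph{Bounds on $Y^2$} By \eqref{eq-mgf} and Jensen's inequality, the variables $X^j_k$ and $\ell_j\Delta X^j_k$ have conditional moment generating functions at most $e^{Ct^2\ell_j}$ for $|t|\leq1$. The choice $t_j=cb_j/\ell_j\leq1$ gives, for $x\geq0$,
\begin{equation}\label{eq-tail}
\Prob(X^j_k>b_j+x\mid\F_{k-m/2})\leq\exp(-cz^22^{j/2}-t_jx).
\end{equation}
The increment of $(X^j-b_j)^+$ is at most $|\Delta X^j_k|$ in absolute value, and it vanishes unless $X^j_k$ or $X^j_{k+1}$ exceeds $b_j$. Hence, by H\"older's inequality,
\[
\|\Delta I_k\|_2\leq C\sum_j\ell_j^{-1/2}e^{-cz^22^{j/2}}\leq Ce^{-cz^2}\ell^{-1/2}.
\]
Also, $\|\Delta I_k\|_q\leq C_q\ell_J^{-1/2}$ for every fixed $q$.

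Let $\omega_j=2^{-j/2}/4$, so that $\sum_j\omega_j\leq1$. For large $z_0$, we have $1/(\omega_j\sqrt\ell)\leq t_j/2$. By convexity and \eqref{eq-tail},
\[
\E[e^{I_k/\sqrt\ell}-1\mid\F_{k-m/2}]\leq\sum_j\omega_j\E\big[e^{(X^j_k-b_j)^+/(\omega_j\sqrt\ell)}-1\mid\F_{k-m/2}\big]\leq e^{-cz^2}.
\]
The variable $(p*Y^2)_k$ is $\F_{k-m/2}$-measurable, and $e^{(x-z)^+}-1\leq e^{-z}(e^x-1)$ for $x\geq0$. Hence, by Jensen's inequality, $a_k=\E e^{Y^2_k/\sqrt\ell}-1$ satisfies
\[
a_k\leq e^{-cz^2}+2e^{-z}\sup_{i<k}a_i.
\]
By induction, $a_k\leq2e^{-cz^2}$. Thus, $\|Y^2_k\|_2\leq Ce^{-cz^2}\sqrt\ell$ and $\|Y^2_k\|_q\leq C_q\sqrt\ell$. Since $|\Delta Y^2|\leq|\Delta p*Y^2|+|\Delta I|$ and $\ell\leq\sigma$, we obtain
\begin{equation}\label{eq-DY2}
\E(\Delta Y^2_k)^2\leq Ce^{-cz^2}/\ell,\qquad\|\Delta Y^2_k\|_q\leq C_qm^{-1/5}.
\end{equation}

\paragraph{Bounds on $Y^1$} Let $r=\sum_{i\geq1}p^{*i}$. Then, $\Delta Y^1=\Delta U+r*\Delta U$. When $U\neq0$, we have $\Delta U_k=(Z_k-Z_{k-\ell})/\ell$. Hence, $(r*\Delta U)_k$ is an average of $\ell$ martingale sums of the form
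\[
-\sum_n\big(r(i-k_n-\tau_n)-(r*p)(i-k_n)\big).
\]
We have $r=p+r*p$, and the two summands have disjoint supports. It follows by induction that $\|r\|_\infty\leq\|p\|_\infty\leq C/\sigma$. It also follows that $r^2=p^2+(r*p)^2$. The conditional variances therefore add up to at most
\[
2\sum_{a\leq i}\big[(r^2*p)(a)-(r*p)(a)^2\big]\leq2\sum_{a\leq i}\big[r(a)^2-(r*p)(a)^2\big]\leq2\sum_ap(a)^2\leq\frac C\sigma.
\]
By Freedman's inequality and \eqref{eq-mgf},
\begin{equation}\label{eq-DY1}
\|\Delta Y^1_k\|_q\leq C_q\ell^{-1/2}.
\end{equation}

\paragraph{The cost} We fix $z_0$ so large that $e^{-cz^2}\leq\ell^{3/2}/m$ in \eqref{eq-DY2}. The sequence $Y^1$ is nonzero only when $\ell\asymp m^{2/3}$. Hence, in all cases, $\E(\Delta Y_k)^2\leq C\sqrt\ell/m$.

By \eqref{eq-mgf}, $\Prob(Z_k-M^J_k>\sqrt\ell)\leq e^{-c\log^2m}$. We combine this with \eqref{eq-cover} and with the moment bounds on $\Delta Y$ for a large fixed $q$. A union bound over the conditions in \eqref{eq-halt} gives $\Prob(\zeta<m^4)\leq m^{-10}$. Since $\E Y^1_k=0$,
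\[
\E Y_\zeta\leq\E Y^2_{m^4}+m^{-5}\sum_{k<m^4}\|\Delta Y_k\|_2\leq C\sqrt\ell.
\]
Finally, \eqref{eq-epoch} yields $\eps\lesssim z\sqrt\ell/m\asymp\Phi(m,\sigma)$.

\section{Proof of Theorem~\ref{thm-upper2}}\label{app-upper2}
We fix $\delta$, put $\gamma=0.01$, and assume that $m$ is large. For all $x>0$, we have $u_0(x)-1/x\geq-C'x$ with an absolute constant $C'$. Hence, by \eqref{eq-riccati},
\begin{equation}\label{eq-sub}
x-u^2-u'=\alpha-\frac{2\delta(u_0-1/x)}{x^2}-\frac{\delta^2}{x^4}\leq\alpha+\frac{2C'\delta}x-\frac{\delta^2}{x^4}\leq\alpha+C_0\delta^{2/3}.
\end{equation}

\paragraph{The epoch} Let $\rho=1-m^{-0.4}$, $t_0=m^3$, $t_1=t_0+mL$, and $t_2=t_1+m^9L$. We first dispatch at the times $n/\rho\leq t_0$ with $n\geq1$. From $t_0$ to $t_2$, we follow Definition~\ref{def-stock}. We halt early in the following cases.
\begin{itemize}
\item A planned dispatch finds no vehicle.
\item A window starts before $t_1$ with $K_t\notin[sm^{-\gamma},2m^{0.6}]$.
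\item A window starts at or after $t_1$ with $K_t\notin[sm^{-\gamma},sm^\gamma]$.
\end{itemize}
After halting or reaching $t_2$, we wait until all vehicles are back and begin a new epoch.

Below, $y_t$ and $N_t$ denote the planned values. In every window that is started,
\begin{equation}\label{eq-ybound}
|y_t|\leq C(m^{0.19}+\sqrt{K_t})=o(L).
\end{equation}
Hence, an interval of unit length contains at most three dispatches. It follows that $Q_t\leq Cm$ and that the integral of $\lambda$ over an interval of length $h$ is at most $3(h+1)$.

Let $\mathcal{E}$ be the event that, for all $0\leq t<t+h\leq t_2$,
\[
|Z_{t+h}-Z_t|\leq\sqrt{1+\min(h,m)}\,\log^2m.
\]
Each such difference is a martingale sum with increments bounded by $1$, and its conditional variances add up to at most $C(1+\min(h,m))$. We apply Freedman's inequality at integer times and interpolate using the monotonicity of $R$ and $\int\lambda$. This gives $\Prob(\mathcal{E}^c)\leq m^{-20}$.

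\paragraph{There is no early halt on $\mathcal{E}$} Up to $t_0$, we have $Q_t\leq\rho m+1$ and $|Z_t|=o(m^{0.6})$. Thus, the dispatches are feasible.

We add fictitious dispatches at the times $n/\rho$ with $n\leq0$, and denote the resulting versions of $Q$ and $\lambda$ by $\tilde Q$ and $\tilde\lambda$. For $t\leq t_0$, we have $|\tilde Q_t-\rho m|\leq1$. For $t\geq t_0$,
\[
0\leq\tilde Q_t-Q_t\leq1+\int_{t_0}^\infty\bar F\leq C,\qquad0\leq\int_t^{t+h}(\tilde\lambda-\lambda)\leq(h+1)\bar F(t_0)\leq(h+1)m^{-2}.
\]
In particular, $K_{t_0}=(1+o(1))m^{0.6}$.

We proceed by induction over the windows. Suppose that the window $(t,t+L]$ is started. On $\mathcal{E}$, a window contains at most $CL$ returns, so $K\leq3m^{0.6}$ on $[t_0,t+L]$. Hence, $|\tilde Q-m|\leq Cm^{0.6}$ on $(-\infty,t+L]$. By Lemma~\ref{lem-rate}, $\tilde\lambda=\frac1m\,g*\tilde Q$. Therefore, for $t_0\leq t'<t'+h\leq t+L$,
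\begin{equation}\label{eq-ratebound}
\Big|\int_{t'}^{t'+h}(\lambda_x-1)\,dx\Big|\leq C(h+1)m^{-0.4}.
\end{equation}
For any $\vartheta\in[1/4,m^{0.1}]$, the inequality of arithmetic and geometric means now gives
\begin{equation}\label{eq-returns}
|R_{t'+h}-R_{t'}-h|\leq C(h+1)m^{-0.4}+\sqrt{h+1}\log^2m\leq\frac{2\vartheta h}s+\frac{s\log^4m}\vartheta.
\end{equation}
By the first inequality and \eqref{eq-ybound}, the stock moves by at most $m^{0.26}+|y_t|+1\leq K_t/4$ during the window. Hence, its dispatches are feasible. It remains to check the range of $K_{t+L}$.
\begin{itemize}
\item Choose $x_1$ such that $u\leq-1$ on $[x_1,\infty)$. A window that starts with $K\geq x_1s$ has $y\leq-L/s$. We apply \eqref{eq-returns} with $\vartheta=1/4$ to the maximal run of such windows that ends at $t+L$. This run, which may be empty, begins at $t_0$ or with a stock of at most $2x_1s$. Hence,
\[
K_{t+L}\leq\max\Big\{\tfrac32m^{0.6}-\frac{t+L-t_0}{2s},\ 2x_1s\Big\}+4s\log^4m.
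\]
This is below $2m^{0.6}$, and it is below $sm^\gamma$ when $t+L\geq t_1$.
\item Let $\vartheta=\delta m^{2\gamma}/10$. A window that starts with $K\leq2sm^{-\gamma}$ has $y\geq2\vartheta L/s$. The maximal run of such windows that ends at $t+L$ begins with a stock of at least $\frac32sm^{-\gamma}$. By \eqref{eq-returns}, the stock falls by at most $s\log^4m/\vartheta=o(sm^{-\gamma})$ along it. Hence, $K_{t+L}\geq sm^{-\gamma}$.
\end{itemize}
This completes the induction. In particular, the expected length of an epoch is at least $(1-m^{-20})t_2$.

\paragraph{Policy evaluation} Let $V(0)=0$ and $V'(k)=-\frac2s(u\chi)(k/s)$. Here, $\chi$ is a smooth cutoff that equals $1$ on $[m^{-\gamma},m^\gamma]$ and vanishes outside $[m^{-\gamma}/2,2m^\gamma]$. It can be chosen so that $|V^{(i)}|\leq bs^{-i}$ for $i=1,2,3$, with $b=Cm^{4\gamma}$.

Consider a window that is started at a time $t\geq t_1$, and let $x=K_t/s$. Then, $y_t=Lu(x)/s+O(1)$ and $|y_t|\leq Cm^{0.19}$. On $\mathcal{E}$, its contribution to \eqref{eq-cost} is at most
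\[
\frac{y_t^2}{N_t}+\frac{L(K_t+2m^{0.26})}m=\frac L{s^2}\big(u(x)^2+x+o(1)\big).
\]
Moreover,
\[
V(K_t+w_t+y_t)-V(K_t+w_t)\leq y_tV'(K_t)+b|y_t|(|w_t|+|y_t|)/s^2.
\]
Both $b|y_t|\sqrt L/s^2$ and $bm^{-1/4}$ are $O(m^{-0.18})=o(L/s^2)$. Hence, Lemma~\ref{lem-taylor} gives
\[
\E[V(K_t+w_t+y_t)-V(K_t)\mid\F_t]\leq\frac L{s^2}\big(-2u(x)^2-u'(x)+o(1)\big)+\frac{Cb\eta_t}s.
\]
All $o(1)$ terms are uniform. By \eqref{eq-sub}, the cost bound and this drift add up to at most
\begin{equation}\label{eq-perwindow}
\frac L{s^2}\big(\alpha+C_0\delta^{2/3}+o(1)\big)+\frac{Cb\eta_t}s.
\end{equation}

We sum over the windows that are started after $t_1$, of which there are at most $m^9$, and take expectations. The increments of $V$ telescope, since $K_t+w_t+y_t=K_{t+L}$ in all but possibly the last window. Their total is $O(bm)$. By Lemma~\ref{lem-window}, $\sum_t\E\Pi_t\leq Cm^9\log m$. By \eqref{eq-ratebound} and the third part of Lemma~\ref{lem-taylor}, the expected sum of the $\eta_t$ is then at most $Cm^9m^{0.1}$. Since $bm^{0.1}/s=o(L/s^2)$, the last term in \eqref{eq-perwindow} is negligible.

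It remains to bound the other costs. The stock cost of the windows on $\mathcal{E}^c$ has expectation at most $t_2m^{-20}$. The period before $t_1$ costs $O(m^3)$. The final wait costs at most $C(1+\max_nT_n^2)$, and
\[
\E\max_{n\leq3t_2}T_n^2\leq(3t_2\,\E T^3)^{2/3}\leq Ct_2/m.
\]
All three are $o(t_2/s^2)$. Dividing by the expected length of the epoch proves the theorem.

\section{Proof of Theorem~\ref{thm-lower1}}\label{app-lower1}
We may assume that $\eps\leq1/2$. We distinguish two cases, separated by a large constant $\sigma_0\geq1$ that is fixed in the first case.

\subsection{The Case $\sigma\geq\sigma_0$}
Let $L=\kappa\min\{\sigma,m^{2/3}\}$. Since $\|f\|_\infty\leq C/\sigma$, Lemma~\ref{lem-window} allows us to fix $\kappa\in(0,1)$ such that $\av\Pi\leq L/40$. As $m\geq8\sigma$, we can then make $L$ as large as we wish by increasing $\sigma_0$.

No trip both starts and ends in one window. Given $\F_t$, the number $X=w_t+L$ of returns is therefore a sum of independent Bernoulli variables, with mean $\Lambda_t$ and variance $v=\Lambda_t-\Pi_t$. Since $w_t=K_{t+L}-K_t-y_t$, Jensen's inequality and Lemma~\ref{lem-window} give
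\begin{equation}\label{eq-mean}
\av{K+|\Lambda-L|}\leq3m\eps+1+(L+1)\sqrt\eps.
\end{equation}
We define $z\geq1$ by
\[
z^2=\max\big\{1,\ c_1\min\{L,\log(m^2/L^3)\}\big\},
\]
where $c_1$ is a small absolute constant. Then, $z\leq\sqrt L/2$ and $z\sqrt L/m\gtrsim\Phi(m,\sigma)$. Hence, it suffices to prove that $\eps\gtrsim z\sqrt L/m$.

We may suppose that $\eps\leq c_0z\sqrt L/m$ for a small constant $c_0$. Since $L\leq m^{2/3}$, the right side of \eqref{eq-mean} is then at most $z\sqrt L/8$. By Markov's inequality, the event
\[
E_t=\big\{K_t+|\Lambda_t-L|\leq z\sqrt L/2,\ \Pi_t\leq L/4\big\}
\]
satisfies $\av{\one_E}\geq1/2$. On this event, $v\geq L/2$.

On $E_t$, we split the Bernoulli variables into $q=\lceil18z^2\rceil$ groups, each with variance at least $v/(2q)$. This is possible because $v/q\geq\min\{L,1/c_1\}/38$ is large. By the Berry--Esseen theorem, each group falls at least one standard deviation below its mean with probability at least $1/10$. These standard deviations add up to at least $\sqrt{qv/2}\geq2z\sqrt L$. Hence,
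\[
\Prob(X\leq\Lambda_t-2z\sqrt L\mid\F_t)\geq10^{-q}\geq e^{-44z^2}.
\]
When this shortfall occurs, $N_t\leq K_t+X\leq L-\frac32z\sqrt L$, so $G_t\geq1/2$. By Lemma~\ref{lem-window}, $\eps\geq e^{-44z^2}/(4L)$. For $c_1\leq1/176$, we conclude that
\[
\eps\gtrsim\frac1L\Big(\frac{L^3}{m^2}\Big)^{1/4}=\frac{\sqrt L}m\Big(\frac{m^2}{L^3}\Big)^{1/4}\gtrsim\frac{z\sqrt L}m.
\]

\subsection{The Case $\sigma\leq\sigma_0$}
In this subsection, $\|x\|$ is the distance from $x$ to the nearest integer. We fix an integer $j\geq1$ with $\sigma\sqrt j\leq\sigma_0$. Let $S=\sigma\sum_{i=1}^j(\xi_i-\xi_i')$, where all variables are independent copies of $\xi$. We first claim that
\begin{equation}\label{eq-anti}
\E\big[\|S\|\one\{|S|\leq4\sigma_0\}\big]\geq c\,\sigma\sqrt j.
\end{equation}
The distribution functions of $S/(\sigma\sqrt j)$ are continuous, and they converge uniformly to a normal one as $j\to\infty$. Hence, they are uniformly equicontinuous. For small $c'$, the set $\{x:|x|\leq4\sigma_0,\ \|x\|\leq c'\sigma\sqrt j\}$ is covered by at most $8\sigma_0+3$ intervals of length $2c'\sigma\sqrt j$. Thus, $c'$ can be chosen so that $S$ lies in this set with probability at most $1/4$. By Chebyshev's inequality, $\Prob(|S|>4\sigma_0)\leq1/8$. This proves \eqref{eq-anti}.

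We fix a time $t$ and put $k=\lceil4\sigma_0\rceil+4$. Let $I_n$ be the sum of $|H_i-1|$ over the indices $1\leq i\leq D_t$ with $|i-n|\leq k$. For $n,n'\leq D_t$,
\begin{equation}\label{eq-lattice}
|d_n-d_{n'}|\leq k-1\quad\Longrightarrow\quad\|d_n-d_{n'}\|\leq I_n.
\end{equation}
This is clear if $|n-n'|\leq k$. Otherwise, $k$ consecutive headways adjacent to $d_n$ add up to at most $k-1$, so $I_n\geq1$.

We generate the trip times by giving each vehicle its own independent sequence in advance. We call $n$ \emph{good} if $n+1\leq D_t$ and $H_{n+1}<3/2$. Since $T\geq7/4$, dispatches $n$ and $n+1$ then use different vehicles, and nothing about $T_n$ is known at time $d_{n+1}$. Let $S_n$ be the total duration of the $j$ consecutive trips of the second vehicle that begin with dispatch $n+1$, minus the corresponding total for the first vehicle and dispatch $n$. Given that $n$ is good, $S_n$ has the law of $S$.

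Except for at most $2jm$ good indices, both vehicles are dispatched $j$ more times by time $t$. Let $n'$ and $n''$ be the indices of the last of these $j$ dispatches for the first and the second vehicle. Let $h_n$ be the total time for which the two vehicles are held in between. Then,
\[
|d_{n''}-d_{n'}-H_{n+1}-S_n|\leq h_n.
\]
If $|S_n|\leq4\sigma_0$, we obtain
\[
\|S_n\|\leq I_{n'}+|H_{n+1}-1|+h_n.
\]
Indeed, this is trivial for $h_n\geq1$, and it follows from \eqref{eq-lattice} for $h_n<1$.

The map $n\mapsto n'$ is injective, and each holding period enters at most $2j$ of the $h_n$. With $\Sigma_t=\sum_{n\leq D_t}|H_n-1|$, we therefore have
\[
\sum_{n\text{ good}}\|S_n\|\one\{|S_n|\leq4\sigma_0\}\leq(2k+2)\Sigma_t+2j\int_0^tK_x\,dx+jm.
\]
There are at least $D_t-1-2\Sigma_t$ good indices, and $\E\Sigma_t\leq\sqrt{\E D_t\,\E B_t}$. We take expectations, divide by $t$, and let $t\to\infty$. By \eqref{eq-anti} and Lemma~\ref{lem-cost}, we get $\sigma\sqrt j\leq C(\sqrt\eps+jm\eps)$. Thus,
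\[
\eps\gtrsim\min\Big\{\sigma^2j,\ \frac\sigma{m\sqrt j}\Big\}.
\]
If $\sigma\geq1/m$, we take $j=1$ and obtain $\eps\gtrsim\sigma/m$. If $\sigma<1/m$, we take $j=\lceil(m\sigma)^{-2/3}\rceil$, for which $\sigma\sqrt j\leq1$, and obtain $\eps\gtrsim(\sigma^2/m)^{2/3}$. In both cases, $\eps\gtrsim\Phi(m,\sigma)$.

\end{document}
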